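\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Vt}{\widetilde V}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\title{The equations of the Frobenius map on vector bundles\\ of rank at least $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically
closed field $k$ of characteristic $p>0$, and let $F:X\to X_1$ be the relative
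Frobenius. Write $M_X(r)$ for the moduli space of semistable rank $r$ bundles
with trivial determinant. The Verschiebung is the rational map
$V:M_{X_1}(r)\dashrightarrow M_X(r)$, $E\mapsto F^*E$. One reason to want
formulae for it is that Frobenius-periodic bundles correspond to representations
of $\pi_1(X)$ in characteristic $p$ ([LS]). Natural coordinates come from the map
$D$ sending a bundle to its theta divisor. The problem is to decide whether there
is a diagram of rational maps
\[
\begin{CD}
M_{X_1}(r) @>V>> M_X(r)\\
@VDVV @VVDV\\
|r\Theta_1| @>\Vt>> |r\Theta|
\end{CD}
\]
with $\Vt$ given by forms of degree $p$, and if so to find these forms. When the
diagram exists we say that $V$ \emph{descends} (see (2.1)).

For $(g,r,p)=(2,2,2)$, the equations were found by Laszlo and Pauly for curves of
$2$-rank $2$ and $1$ ([LP1], [LP2]), and by Ducrohet for supersingular curves
([D1], Theorem 4.2). For $(2,2,3)$, the map $\Vt$ is the polar map of a Kummer
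quartic ([LP2]). Other cases of small genus and characteristic are in [D2], and
the degree of $V$ is studied in [Os], [LaP] and [Z]. All these papers treat
rank~$2$, and we know of no published equations in higher rank.

Here we take $r\ge3$. We show that for \emph{every} genus $2$ curve in
characteristic $2$, the Verschiebung in rank $3$ descends, and that $\Vt$ is the
polar map of the Coble cubic of $X$ (Theorem 3.4). Its restriction to a
$\PP^3\subset\PP^8$ is the rank $2$ map. For supersingular curves we write down
the nine quadrics, and on a coordinate $\PP^3$ they reduce to the four quadrics
of [D1] (Corollary 3.5). For hyperelliptic curves of genus $3$ in characteristic
$2$, the rank $3$ Verschiebung also descends to the polar map of a cubic. Section
4 draws consequences in genus $2$.

We then show that rank $3$ is the limit (Theorem 5.4). If $r\ge4$, then $V$ does
not descend, for any curve in any characteristic. If $r=3$ and $p=2$, it does not
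descend for any nonhyperelliptic curve. This settles the question of descent for
$r\ge3$ except in two cases, which we leave open: $r=3$, $p=2$ with $X$
hyperelliptic of genus at least $4$; and $r=3$, $p$ odd, $g\ge3$.

The use of theta groups and of the bundle $F_*\kappa^{-1}$ follows [LP1] and
[LP2]. Lemma 3.1 uses lines of extensions that are multisecant to the Kummer
variety, as in the study of trisecants in [OPP]. For the Coble cubic see [C] and
[B], and in positive characteristic [RS1] and [RS2].

\section{Theta divisors and Frobenius}

\subsection{Determinant sections}

We recall some standard facts (see [BNR], and [Fa] for arbitrary characteristic).
The stack of rank $r$ bundles with trivialized determinant on a curve is smooth
and irreducible, and its global functions are constant. Let $\cL$ be its
determinant line bundle. A bundle $W$ of rank $n$ with $\chi(W)=0$ defines, up to
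a scalar, a section $\theta_W$ of $\cL^n$, namely the determinant of
$R\Gamma(E\otimes W)$. This section depends algebraically on $W$, and it is
multiplicative in exact sequences of bundles with $\chi=0$.

Let $\Theta\subset\Pic^{g-1}(X)$ be the theta divisor and put
$H=H^0(\cO(r\Theta))$. Define $\Theta_1$ and $H_1$ likewise for $X_1$. Letting
$W$ run through $\Pic^{g-1}(X)$, we obtain an element of $H^0(\cL)\otimes H$,
whose value at $E$ we denote by $\theta_E$. If $\theta_E\neq0$, then $E$ is
semistable and $D(E)$ is the divisor of $\theta_E$. The divisor $D(E)$ is defined
in the same way for any bundle of degree $0$, and twisting $E$ by a line bundle
of degree $0$ translates it.

The projection formula gives $V^*\theta_M=\theta_{F_*M}$ for
$M\in\Pic^{g-1}(X)$. We say that $V$ \emph{descends} if there is a homogeneous
polynomial map $Q:H_1\to H$ of degree $p$ such that
\begin{equation}
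\theta_{F^*E}=Q(\theta_E)
\end{equation}
as sections of $\cL^p\otimes H$. Equivalently, every $\theta_{F_*M}$ is a form of
degree $p$ in the sections $\theta_\xi$, $\xi\in\Pic^{g-1}(X_1)$.

\subsection{Locally exact differentials}

Let $J$ and $J_1$ be the Jacobians of $X$ and $X_1$, and let $B$ be the kernel of
the Cartier operator $F_*K_X\to K_{X_1}$. Multiplication followed by the Cartier
operator identifies $F_*(K_X\otimes M^{-1})$ with $(F_*M)^\vee\otimes K_{X_1}$.
We use two theorems of Raynaud ([R]):
\begin{itemize}
\item[(R1)] $H^0(X_1,B\otimes L)=0$ for general $L\in J_1$;
\item[(R2)] if $g=2$ and $E$ is semistable of rank $3$ and degree $0$, then
$\theta_E\ne0$.
\end{itemize}

Suppose $p=2$, and write $N^{(2)}$ for the Frobenius twist of $N$. Then
$B=\kappa^{(2)}$, where $\kappa$ is the canonical theta characteristic of $X$.
For a line bundle $N$ on $X$ we have $F^*N^{(2)}=N^2$ and
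$\det F_*N=B\otimes N^{(2)}$.

\subsection{Theta coordinates of order $3$}

Let $p=2$ and $r=3$. Translating by $\kappa$ and $B$, we regard $\Theta$ and
$\Theta_1$ as symmetric divisors on $J$ and $J_1$, with equations $\theta$ and
$\theta_1$. The space $H_1$ is the Frobenius twist of $H$. Let $\iota$ be the
involution of $H$ induced by $-1$.

Translation by $\tau\in J[3]$ induces an automorphism $\gamma$ of $H$, defined up
to a scalar. Since square roots in $k$ exist and are unique, exactly one choice
satisfies $\iota\gamma\iota=\gamma^{-1}$. The product of two commuting lifts
normalized in this way is again normalized. Split $J[3]$ into two maximal
isotropic subgroups. By [M], there is a basis $(e_\sigma)$ of $H$, indexed by
$\sigma\in\mathbb F_3^g$, in which the normalized lifts of these subgroups are
\[
\gamma_se_\sigma=e_{\sigma+s},\qquad \gamma_\chi e_\sigma=\chi(\sigma)e_\sigma .
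\]
Here $s\in\mathbb F_3^g$ and $\chi$ is a character of $\mathbb F_3^g$. We identify
\begin{equation}
H_1=H^\vee\qquad\text{by}\qquad e_{-\sigma}^{(2)}\longmapsto e_\sigma^\vee ,
\end{equation}
and write $x_\sigma$ for the coordinates on this space. Because
$\chi(-\sigma)^2=\chi(\sigma)$, the twist $\gamma^{(2)}$ becomes the transpose of
$\gamma$, for $\gamma=\gamma_s$ and for $\gamma=\gamma_\chi$. Through (2.2), the
linear system $|3\Theta|$ embeds $J$ in $|3\Theta|^\vee=|3\Theta_1|$.

\section{Equations of $\Vt$ in rank $3$ and characteristic $2$}

In this section $p=2$, $r=3$, and $X$ is hyperelliptic of genus $2$ or $3$. There
is no assumption on its $2$-rank.

\subsection{Existence of the quadrics}

\begin{lem}
The map $V$ descends.
\end{lem}

\begin{proof}
Let $\Lambda$ be the hyperelliptic line bundle of $X_1$. For
$N\in\Pic^{g-2}(X_1)$ and an effective divisor $Z$ of degree $4$, put
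$N'=N\otimes\Lambda^{-1}(Z)$, which has degree $g$. Consider the extensions
\[
0\to N\to W_\varepsilon\to N'\to0
\]
whose class $\varepsilon$ lies in the two-dimensional space
\[
K_Z=\ker\bigl(H^1(\Lambda(-Z))\to H^1(\Lambda)\bigr)=H^0(\Lambda|_Z)/H^0(\Lambda).
\]
We claim that every $\theta_{W_\varepsilon}$ is a quadratic form in the
$\theta_\xi$. This is a closed condition on the irreducible variety of triples
$(N,Z,\varepsilon)$. So we may assume that $Z$ consists of four points $z_i$ with
distinct images in $\PP^1$.

Let $\delta_i\in K_Z$ be the class of a nonzero section supported at $z_i$. No
nonzero section of $\Lambda$ vanishes at two of the $z_i$, so the $\delta_i$ are
pairwise independent. The bundle $W_{\delta_i}$ is an extension of $N(z_i)$ by
$N'(-z_i)$, and both have degree $g-1$. Hence $\theta_{W_{\delta_i}}$ is a
product of two sections $\theta_\xi$.

For general $E$, the value $\theta_{W_\varepsilon}(E)$ is the determinant of the
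$3\times3$ matrix $H^0(E\otimes N')\to H^1(E\otimes N)$, which is linear in
$\varepsilon$. Thus $\varepsilon\mapsto\theta_{W_\varepsilon}$ is a binary cubic
form with values in $H^0(\cL^2)$. Each of its values is a linear combination of
its values at the four $\delta_i$. This proves the claim.

Now let $M\in\Pic^{g-1}(X)$. Since $g\le3$, we have $2(g-2)\le g-1$, so there are
$N\in\Pic^{g-2}(X_1)$ and a nonzero map $F^*N\to M$. The hyperelliptic map is
separable, so the pull-back of $F_*\cO_{\PP^1}=\cO\oplus\cO(-1)$ injects into
$F_*\cO_X$. We obtain
\[
N\oplus(N\otimes\Lambda^{-1})\subset F_*F^*N\subset F_*M .
\]
By adjunction, line subsheaves of $F_*M$ have degree at most $(g-1)/2<g-1$, so
$N$ is saturated. In the quotient $N'$, the image of $N\otimes\Lambda^{-1}$ is
$N'(-Z)$ with $\deg Z=4$, and the extension splits over this subsheaf. Therefore
$F_*M$ is one of the bundles $W_\varepsilon$.
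\end{proof}

\subsection{The cubic}

\begin{lem}
The map $Q=\sum Q_\sigma e_\sigma$ in (2.1) can be chosen of the form
\begin{equation}
Q_\sigma(x)=\alpha_0x_\sigma^2+\sum_{\pm\nu\ne0}\alpha_\nu\,x_{\sigma+\nu}x_{\sigma-\nu},
\end{equation}
where the sum runs over the pairs $\{\nu,-\nu\}$ of nonzero elements of
$\mathbb F_3^g$.
\end{lem}

\begin{proof}
For $\gamma=\gamma_s$, $\gamma_\chi$ or $\iota$, consider the operator
$Q\mapsto\gamma\circ Q\circ\gamma^{(2)}$ on quadratic maps. These operators
preserve the subspace $I$ of maps that vanish on all $\theta_E$.

For $\tau\in J[3]$ we have $F^*(E\otimes\tau^{(2)})=F^*E\otimes\tau^{-1}$. Also,
$F^*$ commutes with duality, and $D(E^\vee)=(-1)^*D(E)$. So by (2.1) the class of
$Q$ modulo $I$ is an eigenvector of each operator. This class is nonzero, as one
sees by taking $E$ trivial. The eigenvalues $c(\gamma)$ define a character, and
$\iota\gamma\iota=\gamma^{-1}$ gives $c(\gamma)^2=1$, that is, $c(\gamma)=1$.

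The operators attached to the $\gamma_s$ and $\gamma_\chi$ generate a finite
$3$-group. Averaging over it, we may assume that $Q$ itself is invariant.
Invariance under the $\gamma_\chi$ means that $Q_\sigma$ involves only monomials
$x_\mu x_{\mu'}$ with $\sigma+\mu+\mu'=0$. Invariance under the $\gamma_s$ means
that $Q_\sigma$ is obtained from $Q_0$ by translating the indices. This is (3.1).
\end{proof}

For $L\in J$, the bundle
\begin{equation}
E_L=F_*(\kappa^{-1}\otimes L^{-1})\oplus L^{(2)}
\end{equation}
has rank $3$ and trivial determinant.

\begin{lem}
The points $D(E_L)$ are exactly the points of $J\subset|3\Theta_1|$, and $Q$
vanishes on them.
\end{lem}

\begin{proof}
By the projection formula,
\[
\theta_{E_L}(\xi)=\theta(F^*\xi\otimes L^{-1})\;\theta_1(\xi\otimes L^{(2)}),
\qquad \xi\in J_1 .
\]
The pull-back of $\Theta_1$ under $L\mapsto L^{(2)}$ is $2\Theta$. By the see-saw
theorem, the right side is therefore a section of
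$\cO(3\Theta)\boxtimes\cO(3\Theta_1)$ on $J\times J_1$. So $L\mapsto D(E_L)$ is
the embedding of $J$ followed by a nonzero linear map
$\lambda:H^\vee\to H_1=H^\vee$.

For $\tau\in J[3]$ we have $E_{L\otimes\tau}=E_L\otimes\tau^{(2)}$. Hence
$\lambda$ commutes up to scalars with the transposes of the $\gamma_s$ and
$\gamma_\chi$. The eigenspaces of $J[3]$ acting on $\operatorname{End}(H^\vee)$
by conjugation are the lines spanned by the elements of the theta group. So
$\lambda$ is such an element, and it maps $J$ onto itself.

Finally, $F^*E_L$ has the quotient $\kappa^{-1}\otimes L^{-1}$ of negative
degree. Thus $Q(\theta_{E_L})=\theta_{F^*E_L}=0$.
\end{proof}

\begin{theo}
Let $X$ be a curve of genus $2$, or a hyperelliptic curve of genus $3$, over an
algebraically closed field of characteristic $2$. Then
$V:M_{X_1}(3)\dashrightarrow M_X(3)$ descends to the polar map
\[
\Vt:|3\Theta_1|=|3\Theta|^\vee\dashrightarrow|3\Theta|,\qquad
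x\longmapsto\Bigl(\frac{\partial C}{\partial x_\sigma}(x)\Bigr)_\sigma ,
\]
of a cubic that is singular along $J$ and has the form
\[
C=\alpha_0\sum_\sigma x_\sigma^3+\sum_{\ell}\alpha_{\nu(\ell)}\prod_{\sigma\in\ell}x_\sigma .
\]
Here $\ell$ runs over the affine lines of $\mathbb F_3^g$, and $\pm\nu(\ell)$ is
the direction of $\ell$.

If $g=2$, the nine partial derivatives form a basis of the space of quadrics
containing $J$. Up to a scalar, $C$ is then the only cubic of this form that is
singular along $J$. In other words, it is the Coble cubic of $X$.
\end{theo}

\begin{proof}
Since $3=1$ in $k$, the quadrics (3.1) are the partial derivatives of $C$, and
$C=\sum x_\sigma Q_\sigma$. The first assertion now follows from the three lemmas.

Let $g=2$. The map $\Sym^2H\to H^0(J,\cO(6\Theta))$ is surjective in every
characteristic ([S]), so its kernel has dimension $45-36=9$. The $Q_\sigma$ lie
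in this kernel, are nonzero, and have distinct weights under the $\gamma_\chi$.
So they form a basis. In particular $Q_0$ is, up to a scalar, the only quadric of
its weight containing $J$, and this determines the $\alpha_\nu$.
\end{proof}

By (2.2), if $\theta_E=\sum y_\sigma e_\sigma$, then the theta function of
$F_{\rm abs}^*E$ is obtained by substituting $x_\sigma=y_{-\sigma}^2$ in (3.1).
Also $D(E\oplus\cO)=D(E)+\Theta_1$ for $E$ of rank $2$ on $X_1$. In genus $2$,
the restriction of $\Vt$ to $\Theta_1+|2\Theta_1|\cong\PP^3$ is therefore the map
computed in [LP1], [LP2] and [D1].

\subsection{The supersingular curves of genus $2$}

As in [D1], such a curve has an equation $y^2+y=x^5+\mu^2x^3$, and
$\kappa=\cO(\infty)$. For a general point $(x,y)+(x',y')-2\infty$ of $J$, put
$s=x+x'$ and $n=xx'$, and define $a,b$ by $y=ax+b$ and $y'=ax'+b$. These are the
Mumford coordinates on $J\setminus\Theta$. They satisfy
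\begin{equation}
a^2s+a=s^4+s^2n+n^2+\mu^2(s^2+n),\qquad b^2+b=n(a^2+s^3+\mu^2s).
\end{equation}
Put $(x_1,\dots,x_5)=(1,s,a,n,b)$ and
\begin{align*}
x_6&=a^2+s^3+sn+\mu^2s, & x_7&=sb+an+s,\\
x_8&=ab+s^2n+\mu^2n, & x_9&=ax_6+nb+s^2+\mu^2b .
\end{align*}
To find the poles of these functions along $\Theta$, let $(x',y')$ tend to
$\infty$ in the identities
\begin{align*}
sx_6&=n^2+\mu^2n+a, & s(x_7+s)&=x^2y'+x'^2y,\\
sx_8&=yy'+b, & sx_9&=(n+\mu^2)x_7+x_6 .
\end{align*}
The functions $x_2,x_4,x_6$ have double poles, with leading coefficients
proportional to $1,x,x^2$. The functions $x_3,x_5,x_7,x_8,x_9$ have triple poles,
with leading coefficients proportional to $1,x,x^2,y,x^3$. Hence $x_1,\dots,x_9$
is a basis of $H$.

Substitution in (3.3) shows that the nine quadrics below vanish on $J$. They are
linearly independent, so Theorem 3.4 gives the following.

\begin{cor}
Let $X$ be the curve $y^2+y=x^5+\mu^2x^3$. In the coordinates $x_1,\dots,x_9$ on
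$|3\Theta_1|$ and suitable coordinates on $|3\Theta|$, the map $\Vt$ is
$(q_1:\dots:q_9)$, where
\begin{align*}
q_1&=x_7x_9+x_2x_9+x_8^2+x_5x_6+x_3x_8+\mu^2(x_4x_8+x_5x_7+x_3x_4),\\
q_2&=x_5x_9+x_1x_9+x_6x_8+x_7^2+x_3x_6,\\
q_3&=x_4x_9+x_6x_7+x_1x_8+x_2x_6+\mu^2x_1x_4,\\
q_4&=x_3x_9+x_6^2+x_5x_7+\mu^2(x_1x_8+x_4^2+x_1x_3),\\
q_5&=x_2x_9+x_4x_7+x_1x_6+\mu^2x_1x_7,\\
q_6&=x_2x_8+x_3x_7+x_5^2+x_1x_5+x_2x_3,\\
q_7&=x_1x_9+x_3x_6+x_4x_5+x_2^2+\mu^2x_1x_5,\\
q_8&=x_2x_6+x_4^2+x_1x_3+\mu^2x_1x_4,\\
q_9&=x_1x_7+x_2x_5+x_3x_4+x_1x_2 .
\end{align*}
\end{cor}

\begin{rem}
The $q_i$ are the partial derivatives of $\sum x_iq_i$. We found this cubic by
expanding a Pfaffian of the trivector that Rains and Sam attach to the curve
([RS2]), although the verification above does not use their results. On the
subspace $x_1=x_2=x_3=x_4=x_7=0$, the only nonzero quadrics are
\[
q_6=x_5^2,\qquad q_4=x_6^2,\qquad q_2=x_5x_9+x_6x_8,\qquad q_1=x_8^2+x_5x_6 .
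\]
With $(y_1,y_2,y_3,y_\infty)=(x_6,x_5,x_9,x_8)$, these are the equations of [D1],
Theorem 4.2.
\end{rem}

\section{Frobenius action on $M_X(3)$ for a genus $2$ curve in characteristic $2$}

By (R2), the map $D:M_X(3)\to|3\Theta|=\PP^8$ is a morphism. It is finite and
surjective, because $\cL$ is ample and $\dim M_X(3)=8$.

\begin{prop}
Let $X$ be any curve of genus $2$ in characteristic $2$.
\begin{enumerate}
\item A bundle in $M_{X_1}(3)$ is destabilized by Frobenius if and only if it is
$S$-equivalent to one of the bundles $E_L$ of (3.2).
\item The base scheme of $\Vt$ is $J$.
\item The degree of $V$ is $22$.
\item The map $V$ is finite and surjective over the open set of bundles whose
theta divisor is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
1. Suppose $F^*E$ is not semistable. The family $(E_L)$ is stable under duality,
so after dualizing we may assume that $F^*E$ has a line bundle quotient $N$ of
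negative degree. Adjunction gives a nonzero map $E\to F_*N$, whose image has
degree at least $0$. Now $\deg F_*N=\deg N+1$, and all line subsheaves of $F_*N$
have negative degree. So $\deg N=-1$ and the map is onto, as required. The
converse is clear.

2. By part 1 and (R2), the base scheme is supported on $J$. The Hessian matrix of
$C$ is alternating, and at each point of $J$ it kills the affine tangent space to
$J$. It therefore induces a map $\cN\to\cN^\vee(3)$, where $\cN$ is the normal
bundle of $J$. Since $\cN$ has rank $6$ and determinant $\cO(9)$, the determinant
of this map is a constant.

If the constant were zero, the Hessian would have rank at most $4$ along $J$. Six
general quadrics of the system would then meet in a surface of degree $64$
containing $J$ with multiplicity at least $4$. This is impossible, as
$\deg J=18$. So the Hessian has rank $6$ along $J$, and the base scheme is $J$.

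3. Let $h$ be the hyperplane class, so that $c(\cN)=(1+h)^9$. By [Fu],
Proposition 4.4,
\[
\deg\Vt=2^8-\int_J\frac{(1+2h)^8}{(1+h)^9}=256-18\,(112-144+45)=22 .
\]
The maps $D$ for $X$ and for $X_1$ have the same degree, so $\deg V=22$.

4. Blowing up $J$ resolves $\Vt$. Over $x\in J$, the exceptional divisor maps
into the image of the Hessian at $x$. This image consists of hyperplanes tangent
to $J$ at $x$, that is, of divisors singular at $x$. So $\Vt$ is proper over the
set of smooth divisors. Each fibre lies in the complement of a quadric, hence is
finite. As $D$ is finite, $V$ is finite over the open set in question. It is
surjective there because it is dominant.
\end{proof}

\section{The cases in which $\Vt$ does not exist}

We now construct bundles on $X_1$ that have the same theta divisor but whose
pull-backs do not. The genus $g\ge2$ and the characteristic are arbitrary unless
stated otherwise.

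\subsection{Cycles of line bundles}

A \emph{cycle} consists of line bundles $L_1,\dots,L_r\in J_1$ and points
$z_1,\dots,z_r\in X_1$ with $z_i\ne z_{i+1}$, indices being taken modulo $r$,
together with trivializations of $N_i=L_i(z_i)$ at $z_i$ and $z_{i+1}$. For
$\lambda\in k$, define $E_\lambda\subset\bigoplus N_i$ by the $r$ independent
conditions
\[
s_{i+1}(z_{i+1})=s_i(z_{i+1})\quad(1\le i<r),\qquad s_1(z_1)=\lambda s_r(z_1).
\]
This bundle has rank $r$ and determinant $\bigotimes L_i$.

Let $W$ be a bundle with $\chi(W)=0$ and $H^1(W\otimes N_i)=0$ for all $i$. The
evaluation maps
\[
u_i:H^0(W\otimes N_i)\to W_{z_i},\qquad v_i:H^0(W\otimes N_i)\to W_{z_{i+1}}
\]
are square matrices, and $u_i$ represents $R\Gamma(W\otimes L_i)$. When the $u_i$
are invertible, put $T_i=v_iu_i^{-1}$ and $T(W)=T_r\cdots T_1$. The determinant
of $R\Gamma(W\otimes E_\lambda)$ is then
\begin{equation}
\pm\det\bigl(1-\lambda T(W)\bigr)\prod_i\det u_i .
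\end{equation}
We apply this to $W=\xi\in\Pic^{g-1}(X_1)$ and to $W=F_*M$ with
$M\in\Pic^{g-1}(X)$. In both families, $H^1(W\otimes N_i)$ vanishes outside
codimension $2$. So (5.1) determines the divisors $D(E_\lambda)$ and
$D(F^*E_\lambda)$, which exist for all but finitely many $\lambda$.

\begin{lem}
Take two cycles with the same $L_i$ up to order, and use primes for the second.
Suppose that $T(\xi)=T'(\xi)$ for general $\xi\in\Pic^{g-1}(X_1)$, and that the
rational function
\[
\Delta(M)=\tr T(F_*M)-\tr T'(F_*M)
\]
on $\Pic^{g-1}(X)$ is not constant. Then, for all but finitely many $\lambda$,
\[
D(E_\lambda)=D(E'_\lambda)\qquad\text{and}\qquad D(F^*E_\lambda)\ne D(F^*E'_\lambda).
\]
\end{lem}

\begin{proof}
The equality follows from (5.1). The difference of the other two divisors is the
divisor of the function
\[
M\longmapsto\frac{\det(1-\lambda T(F_*M))}{\det(1-\lambda T'(F_*M))}
=1-\lambda\Delta(M)+O(\lambda^2).
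\]
Choose two general points $M$ at which $\Delta$ takes different values. For all
but finitely many $\lambda$, this function also takes different values there, so
its divisor is nonzero.
\end{proof}

\subsection{Rank $4$}

\begin{prop}
For every $X$ and $p$, there are cycles of length $4$ satisfying the hypotheses
of Lemma 5.1.
\end{prop}

\begin{proof}
Take $z_1=z_3=x$ and $z_2=z_4=y$. Form the second cycle by exchanging $N_1$ and
$N_3$, with their trivializations. Then $T=T_4T_3T_2T_1$ and $T'=T_4T_1T_2T_3$,
and these agree when $W$ has rank $1$.

Fix $M_0\in\Pic^{g-1}(X)$ and put $W=F_*M_0$. Let $S_i=v_i\adj(u_i)$. We will
choose the data so that $H^1(W\otimes N_i)=0$ for all $i$, $\det u_1=0$, and
\begin{equation}
\tr(S_4S_3S_2S_1)-\tr(S_4S_1S_2S_3)\neq0 .
\end{equation}
Near $M_0$, the left side is a regular function of $M$ equal to
$\Delta\prod\det u_i$. So $\Delta$ will not be constant.

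\smallskip
\emph{Step 1: sections along the theta divisor.} Let
$\Sigma=\{L\in J_1: H^0(W\otimes L)\ne0\}$. The finite flat map
$L\mapsto M_0\otimes F^*L$ sends each component of $\Sigma$ onto $\Theta$. For
$L$ general in a component, there are therefore nonzero sections
\[
s_L\in H^0(W\otimes L),\qquad t_L\in H^0(W^\vee\otimes L^{-1}\otimes K_{X_1}),
\]
unique up to scalars. Viewed on $X$, the section $s_L$ has reduced divisor, so as
a section of $W\otimes L$ it vanishes nowhere.

By Section 2.2, the section
$\langle t_L,s_{L'}\rangle\in H^0(K_{X_1}\otimes L'\otimes L^{-1})$ is the image
of a nonzero section under the Cartier operator. Since $\Theta-\Theta=J$, the
difference of any two components of $\Sigma$ is all of $J_1$. Thus (R1) gives
\begin{equation}
\langle t_L,s_{L'}\rangle\ne0\quad\text{for $(L,L')$ general in any component of }
\Sigma\times\Sigma .
\end{equation}

\smallskip
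\emph{Step 2: choice of $L_1,L_3,L_4$ and $y$.} Write $s_i,t_i$ for
$s_{L_i},t_{L_i}$, and $f_{ij}=\langle t_i,s_j\rangle$. Take $L_3$ and $L_4$
general in a component of $\Sigma$, and let $L_1$ vary in that component. The
class of $\dv f_{41}$ takes infinitely many values, so its support does not stay
in a finite set. We can thus fix a general $L_1$ and a point $y$ with
\[
f_{41}(y)=0,\qquad f_{43}(y)\ne0 .
\]

\smallskip
\emph{Step 3: choice of $L_2$.} For general $N\in\Pic^1(X_1)$, let $\sigma_N$ be
the section of $W\otimes N$ with value $s_1(y)\neq0$ at $y$. Over the open set
where $H^1(W\otimes N)=0$, this defines a rational section $\sigma$ of the vector
bundle with fibres $H^0(W\otimes N)\otimes N_y^{-1}$.

We claim that $\sigma$ has a pole. If not, then for each $z\ne y$ the values
$\sigma_N(z)$ form a regular section of $W_z\otimes P$, where $P$ is the line
bundle with fibres $N_z\otimes N_y^{-1}$. This section extends to $\Pic^1(X_1)$,
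as the complement of our open set has codimension at least $2$. But $P$ is
nontrivial and algebraically trivial, so it has no nonzero sections. Hence
$\sigma=0$, which is absurd.

A polar divisor of $\sigma$ is a component of $\{N:N(-y)\in\Sigma\}$. At a
general point $N=L(y)$ of it, the leading coefficient of $\sigma$ is killed by
evaluation at $y$, so it is a nonzero multiple of $s_L$. By (5.3), it pairs
nontrivially with $t_3$. Hence $\langle t_3,\sigma_N\rangle\ne0$ for general $N$.
Let $N_2$ be such a general $N$.

\smallskip
\emph{Step 4: choice of $x$.} Take $x\ne y$ at which neither $f_{14}$ nor
$\langle t_3,\sigma_{N_2}\rangle$ vanishes. For $i=1,3,4$ we now have
$t_i(z_i)\ne0$, so $H^1(W\otimes N_i)=0$ by duality. The kernel of $u_i$ is
spanned by $s_i$, and by the residue theorem its image is the kernel of
$t_i(z_i)$. So $S_i$ is a nonzero multiple of $s_i(z_{i+1})\otimes t_i(z_i)$.

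It follows that $S_4S_1=0$, because $f_{41}(y)=0$. On the other hand,
$\tr(S_4S_3S_2S_1)$ is a nonzero multiple of
\[
f_{14}(x)\,f_{43}(y)\,\langle t_3,\sigma_{N_2}\rangle(x)\ne0 .
\]
This proves (5.2).
\end{proof}

\subsection{Rank $3$ on a nonhyperelliptic curve}

\begin{prop}
If $p=2$ and $X$ is not hyperelliptic, there are cycles of length $3$ satisfying
the hypotheses of Lemma 5.1.
\end{prop}

\begin{proof}
\emph{Step 1: the cycles.} Fix a line bundle $\eta$ of degree $-2$ on $X_1$. Take
six distinct points $a_i,b_i$ ($i\in\mathbb Z/3$) and put $L_i=\eta(a_i+b_i)$. In
the first cycle, $L_i$ joins $a_{i-1}$ to $a_i$. The second runs through the
$L_i$ in reverse order, with $L_i$ joining $b_{i+1}$ to $b_i$. At each point $z$,
the two fibres to be glued both equal $\eta(z)|_z$, and we give them the same
trivialization.

Suppose that $H^0(W\otimes L_i)=0$ for all $i$. Put $U=H^1(W\otimes\eta)$, and
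let $U_z\subset U$ be the image of $(W\otimes\eta(z))|_z$. Then
$U=U_{a_i}\oplus U_{b_i}$. Let $\pi_i$ and $\pi_i'=1-\pi_i$ be the projections
onto the two summands. The sections of $W\otimes\eta(a_{i-1}+a_i+b_i)$ correspond
to triples of polar parts with sum zero in $U$. Hence
$T_i=-\pi_i|_{U_{a_{i-1}}}$, and similarly for the second cycle. As $p=2$,
\[
\tr T=\tr(\pi_3\pi_2\pi_1),\qquad \tr T'=\tr(\pi_1'\pi_2'\pi_3').
\]
If the six subspaces are Lagrangian for a symplectic form on $U$, then $\pi'_i$
is the adjoint of $\pi_i$, and the two traces agree. This is automatic when $W$
is a line bundle, since then $\dim U=2$.

\smallskip
\emph{Step 2: a determinant.} Let $W$ have rank $2$, so that $\dim U=4$. If
$w_z\in\bigwedge^2U$ is a Pl\"ucker vector of $U_z$, we claim that
\begin{equation}
\tr T-\tr T'=\frac{\det(w_{a_1},w_{b_1},w_{a_2},w_{b_2},w_{a_3},w_{b_3})}
{\prod_i\,w_{a_i}\wedge w_{b_i}} .
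\end{equation}
This is an identity for six planes in $k^4$. By Cramer's rule, the left side
times the denominator is a $6$-linear form $\Phi$ in the Pl\"ucker vectors. Five
general planes are Lagrangian for a symplectic form, and the Lagrangian planes of
that form span the hyperplane of $\bigwedge^2U$ generated by the five vectors. By
Step 1, $\Phi$ vanishes when the sixth vector lies in this hyperplane. Thus
$\Phi/\det$ is independent of each of the six planes, and so is constant. The
three splittings of $k^4$ into coordinate planes show that the constant is $1$.

\smallskip
\emph{Step 3: tangent lines.} We identify the points of $X$ and $X_1$. Take
$W=F_*M$ and put $A=K_X\otimes(M\otimes F^*\eta)^{-1}$, which has degree $g+3$.
Then $U=H^0(A)^\vee$, and $U_z$ is the annihilator of $H^0(A(-2z))$. Let $A$ be
general. Then $A(-2z)$ is nonspecial for every $z$, so every $U_z$ is a plane. We
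claim that the $w_z$ span $\bigwedge^2U$.

We use twice the following remark. For $d\le g$, the line bundles $R$ of degree
$d$ on $X_1$ with $h^0(R)\ge2$ form a family of dimension at most $d-2$, because
a general effective divisor of degree $d$ does not move. A pencil on $X$ with
zero Wronskian has moving part $F^*R$ for some $R$ with $h^0(R)\ge 2$.

A sum of $g$ curves that each generate $J$ is all of $J$. So we can write
\[
A=\cO(2a+2b+2c+G),
\]
with $a,b,c$ general points and $G$ a general effective divisor of degree $g-3$.
The planes $U_a,U_b,U_c$ lie in the hyperplane $P\subset U$ defined by this
divisor.

We first show that $U_a\cap U_b\cap U_c=0$. The kernel of
$U_a\oplus U_b\oplus U_c\to U$ is $H^0(K_X(-G))$, which has dimension $3$. A
common nonzero vector $v$ would give the relations $(v,v,0)$, $(v,0,v)$ and
$(0,v,v)$. They span a pencil in $|K_X-G|$ whose Wronskian vanishes at $a$, $b$
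and $c$. The Wronskians of this net span a space of dimension at most $3$, and
$a,b,c$ are general, so the Wronskian is zero.

Hence $G$ is contained in a member of $|K_X\otimes F^*R^{-1}|$, for some $R$ of
degree $d\le g-1$ with $h^0(R)\ge2$. If $F^*R=K_X$, then $g=3$ and $d=2$, so $X$
is hyperelliptic. Otherwise Clifford's inequality is strict, and this linear
system has dimension at most $g-2-d$. Then $G$ moves in a family of dimension at
most $(d-2)+(g-2-d)=g-4$, contradicting its generality.

It follows that $w_a,w_b,w_c$ span $\bigwedge^2P$. Suppose that a nonzero
$\beta\in\bigwedge^2H^0(A)$ kills every $w_z$. Then $P$ is isotropic for $\beta$,
so $\beta$ is degenerate, hence decomposable. It therefore defines a pencil in
$|A|$ with zero Wronskian. So $A\otimes F^*R^{-1}$ is effective, for some $R$ of
degree $d\le(g+3)/2\le g$ with $h^0(R)\ge2$. Such $A$ form a family of dimension
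at most $(d-2)+(g+3-2d)<g$. This contradiction proves the claim.

\smallskip
\emph{Step 4: conclusion.} Take $a_1=a$ and $b_1=b$. The vectors $w_a,w_b$ are
independent, and $w_a\wedge w_b=0$. By Step 3, we can choose the other four
points so that the determinant in (5.4) is nonzero. With these six points fixed,
$\Delta$ has a pole at $M$.
\end{proof}

\begin{theo}
Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed
field of characteristic $p>0$. Assume either that $r\ge4$, or that $r=3$, $p=2$
and $X$ is not hyperelliptic. Then there are semistable bundles $E,E'$ of rank
$r$ and trivial determinant on $X_1$ such that
\[
D(E)=D(E')\qquad\text{and}\qquad D(F^*E)\ne D(F^*E'),
\]
all four divisors being defined. In particular, $V$ does not descend.
\end{theo}

\begin{proof}
Apply Lemma 5.1 to the cycles of Proposition 5.2 or 5.3. The two bundles have the
same determinant, of degree $0$, so twisting both by one line bundle makes it
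trivial. For $r>4$, add $\cO^{r-4}$ to the two bundles of rank $4$. The resulting
pair contradicts (2.1).
\end{proof}

\begin{rem}
In genus $2$, the bound $r\ge4$ is also sharp for odd $p$. The map
$D:M_X(3)\to\PP^8$ is a double cover whose involution is $E\mapsto i^*E^\vee$,
where $i$ is the hyperelliptic involution ([O], [RS1]). This involution commutes
with $V$, so it multiplies all the sections $\theta_{F_*M}$ by one sign.
Evaluating at the trivial bundle shows that the sign is $+$. These sections are
therefore forms of degree $p$ on $\PP^8$, and $V$ descends in rank $3$. We have
not computed these forms for odd $p$.
\end{rem}

\section*{References}
\begin{itemize}
\item[{[B]}] A. Beauville: \emph{The Coble hypersurfaces}, C. R. Math. Acad. Sci.
Paris \textbf{337} (2003), 189--194.
\item[{[BNR]}] A. Beauville, M. S. Narasimhan, S. Ramanan: \emph{Spectral curves
and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989),
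169--179.
\item[{[C]}] A. Coble: \emph{Point sets and allied Cremona groups III}, Trans.
Amer. Math. Soc. \textbf{18} (1917), 331--372.
\item[{[D1]}] L. Ducrohet: \emph{The action of the Frobenius map on rank $2$
vector bundles over a supersingular genus $2$ curve in characteristic $2$},
arXiv:math/0504500.
\item[{[D2]}] L. Ducrohet: \emph{The Frobenius action on rank $2$ vector bundles
over curves in small genus and small characteristic}, Ann. Inst. Fourier
\textbf{59} (2009), 1641--1669.
\item[{[Fa]}] G. Faltings: \emph{Algebraic loop groups and moduli spaces of
bundles}, J. Eur. Math. Soc. \textbf{5} (2003), 41--68.
\item[{[Fu]}] W. Fulton: \emph{Intersection theory}, second edition, Springer,
1998.
\item[{[LaP]}] H. Lange, C. Pauly: \emph{On Frobenius-destabilized rank-$2$
vector bundles over curves}, Comment. Math. Helv. \textbf{83} (2008), 179--209.
\item[{[LP1]}] Y. Laszlo, C. Pauly: \emph{The action of the Frobenius map on rank
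$2$ vector bundles in characteristic $2$}, J. Algebraic Geom. \textbf{11} (2002),
219--243.
\item[{[LP2]}] Y. Laszlo, C. Pauly: \emph{The Frobenius map, rank $2$ vector
bundles and Kummer's quartic surface in characteristic $2$ and $3$}, Adv. Math.
\textbf{185} (2004), 246--269.
\item[{[LS]}] H. Lange, U. Stuhler: \emph{Vektorb\"undel auf Kurven und
Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977),
73--83.
\item[{[M]}] D. Mumford: \emph{On the equations defining abelian varieties I},
Invent. Math. \textbf{1} (1966), 287--354.
\item[{[O]}] A. Ortega: \emph{On the moduli space of rank $3$ vector bundles on a
genus $2$ curve and the Coble cubic}, J. Algebraic Geom. \textbf{14} (2005),
327--356.
\item[{[OPP]}] W. Oxbury, C. Pauly, E. Previato: \emph{Subvarieties of
$\mathcal{SU}_C(2)$ and $2\theta$-divisors in the Jacobian}, Trans. Amer. Math.
Soc. \textbf{350} (1998), 3587--3614.
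\item[{[Os]}] B. Osserman: \emph{The generalized Verschiebung map for curves of
genus $2$}, Math. Ann. \textbf{336} (2006), 963--986.
\item[{[R]}] M. Raynaud: \emph{Sections des fibr\'es vectoriels sur une courbe},
Bull. Soc. Math. France \textbf{110} (1982), 103--125.
\item[{[RS1]}] E. Rains, S. Sam: \emph{Vector bundles on genus $2$ curves and
trivectors}, Algebr. Geom. \textbf{6} (2019), 328--345.
\item[{[RS2]}] E. Rains, S. Sam: \emph{Invariant theory of $\bigwedge^3(9)$ and
genus-$2$ curves}, Algebra Number Theory \textbf{12} (2018), 935--957.
\item[{[S]}] T. Sekiguchi: \emph{On projective normality of abelian varieties
II}, J. Math. Soc. Japan \textbf{29} (1977), 709--727.
\item[{[Z]}] S. Zhang: \emph{Polynomiality of the generalized Verschiebung
degree}, arXiv:2606.26070.
\end{itemize}

\end{document}
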